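# Defining the integers in polynomial rings with nilpotents and idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barone, Caro and Naziazeno defined the prime subring uniformly in $R[x]$ for $R$ reduced and indecomposable. We show that in two or more variables a single formula works for every indecomposable commutative ring, and we determine all coefficient rings for which a definition exists. In one variable we determine all Noetherian $R$ for which a definition exists, and all $R$ for which an existential definition exists. For reduced rings we give a formula with three quantifiers, the least possible number.

## 1. Introduction

Rings are commutative, unital and nonzero, in the language $\{0,1,+,\cdot\}$. We work in ZFC. *Regular* means not a zero divisor, and *torsion* refers to the additive group.

Write $\mathbb Z_R$ for the prime subring of $R$, $N(R)$ for its nilradical, and $E(R)$ for the subring generated by its idempotents. The elements of $E(R)$ are the sums $\sum n_ie_i$, where $n_i\in\mathbb Z$ and the $e_i$ are orthogonal idempotents with sum $1$. If $R$ is *indecomposable* (its only idempotents are $0,1$), then $E(R)=\mathbb Z_R$. Recall that $N(R[x])=N(R)[x]$, and that all idempotents of $R[x]$ and of $R[x,x^{-1}]$ lie in $R$.

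### Previous results

- Shlapentokh [Sh, Theorem 5.1], building on Denef [De], proved that $\mathbb Z$ is Diophantine in $R[x]$ for every domain $R$ of characteristic zero. See also [MS].
- Barone, Caro and Naziazeno [BCN1] proved that one parameter-free formula defines $\mathbb Z_R$ in $R[x]$ for all reduced indecomposable $R$. This is the theorem we improve. Their sequel [BCN2] removes reducedness from the interpretability and undecidability results. It does so by passing to the quotient by the nilradical, which does not yield a definition of $\mathbb Z_R$.
- Aschenbrenner, Khélif, Naziazeno and Scanlon [AKNS] obtain definability of $\mathbb Z$ in finitely generated rings of characteristic zero whose non-maximal primes form a connected space and whose nilradical is killed by a positive integer.

I know of no earlier definition of $\mathbb Z$ in a polynomial ring that has a non-torsion nilpotent.

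### New results

Consider the following condition on $R$.

**(I)** There is an integer $d\ge1$ with $dE(R)\subseteq\mathbb Z_R$.

It holds if $R$ is indecomposable. For Noetherian $R$, it says that $R$ is not a product of two rings of characteristic zero.

**Theorem A.** *There is a parameter-free formula $\Phi(t)$ that defines $E(R)$ in $R[x]$ in each of the following cases:*

*(a) $R$ is reduced;*

*(b) $R=R_0[y]$, where $R_0$ is an arbitrary ring;*

*(c) $R$ is torsion-free, and no nonzero nilpotent of $R$ is divisible by all regular elements of $R$.*

*In particular, let $\mathcal X$ be a set of at least two variables. Then $\Phi$ defines the prime subring of $R[\mathcal X]$ for every indecomposable ring $R$. For arbitrary $R$, the prime subring is definable in $R[\mathcal X]$ if and only if (I) holds.*

In one variable there is a further obstruction.

**Theorem B.** *Let $R$ be Noetherian. Then $\mathbb Z_R$ is definable in $R[x]$ if and only if (I) holds and there is no nilpotent $\varepsilon\in R$ for which $R/\operatorname{Ann}(\varepsilon)$ is a field of characteristic zero.*

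In both theorems the definitions need no parameters, while the undefinability statements allow parameters.

**Theorem C.** *Let $R$ be any ring. Then $\mathbb Z_R$ is existentially definable with parameters in $R[x]$ if and only if (I) holds and $dN(R)=0$ for some $d\geq1$. In that case it has a positive existential definition whose only parameter is $x$.*

**Theorem D.** *For every reduced ring $R$, the formula*
$$\varphi(t):\qquad \forall h\,\exists r\,\exists s\quad (t+rh)^2=(1+sh)(t+rh)+s(2+sh)$$
*defines $E(R)$ in $R[x]$. No parameter-free prenex formula with fewer than three quantifiers does this, even for domains of characteristic zero.*

Each of Theorems A and D contains the main theorem of [BCN1].

For examples, adjoin an element $\varepsilon$ with $\varepsilon^2=0$. Then $\mathbb Z$ is not definable in $\mathbb Q[\varepsilon][x]$, so the bound of two variables in Theorem A is sharp. It is definable, but not existentially, in $\mathbb Q[\varepsilon][x,y]$ and in $\mathbb Z[\varepsilon][x]$.

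**Corollary E.** *The ring $\mathbb Z[x,\varepsilon]/(\varepsilon^2)$ is bi-interpretable with $\mathbb Z$, with parameters.*

The main theorem of [AKNS] asserts that a finitely generated ring can be bi-interpretable with $\mathbb Z$ only if a positive integer kills its nilradical. Corollary E is a counterexample to that implication, so Remark 5.1 gives a separate check of the key step. Their theorem on $\mathbb Z[\varepsilon]$ itself is unaffected. We use ideas from [AKNS], but none of its results.

We do not obtain a full first-order classification in one variable when $R$ is non-Noetherian and no positive integer kills $N(R)$.

**Notation.** For a prime $\mathfrak p$ of $R$, let $k(\mathfrak p)=\operatorname{Frac}(R/\mathfrak p)$, and let $f_{\mathfrak p}\in k(\mathfrak p)[x]$ be the image of $f\in R[x]$. The set defined in $S$ by a formula $\theta$ is $\theta(S)$. We use the following elementary fact.

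$(*)$ A formula built from equations using $\wedge,\exists,\forall$ holds in a finite product of rings if and only if it holds in each factor.

## 2. The Pell equation: proof of Theorem D

Pell equations were used in this setting in [De]. The idea of letting the equation depend on the element being tested comes from [Sh]. The shape of $\varphi$ is analogous to the definition by unit groups in [MRS].

For $h$ in a ring $S$, adjoin $z$ with $z^2-hz+1=0$. For $n\in\mathbb Z$ we have $z^n=u_n(h)+v_n(h)z$, with universal polynomials $u_n,v_n\in\mathbb Z[H]$. Taking norms, and putting $H=2$, gives
$$u_n^2+Hu_nv_n+v_n^2=1,\qquad u_n(2)=1-n,\qquad v_n(2)=n.$$
The recursion $v_{n+1}=Hv_n-v_{n-1}$ shows that, for $n\ne0$, $v_n$ has degree $|n|-1$ and leading coefficient $\pm1$.

**Lemma 2.1.** *Let $k$ be any field and let $h\in k[x]$ be nonconstant. If $u,v\in k[x]$ satisfy $u^2+huv+v^2=1$, then $u+vz=\pm z^n$ for some $n\in\mathbb Z$.*

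*Proof.* The involutions $(u,v)\mapsto(v,u)$ and $(u,v)\mapsto(-u-hv,v)$ send $w=u+vz$ to $z\bar w$ and $-\bar w$, where $\bar z=z^{-1}$. They therefore preserve both the equation and the conclusion.

The case $uv=0$ is clear. Otherwise $\deg u\ne\deg v$, since for equal degrees $huv$ would dominate the other terms. Say $\deg u>\deg v$. Then $u'=-u-hv$ satisfies $uu'=v^2-1$, so $\deg u'<\deg v$. Induct on $\max(\deg u,\deg v)$. ∎

Let $\pi(t,h)$ be $\varphi$ with the quantifier $\forall h$ removed, and put $\delta(t)=\pi(t,x+x^2t)$.

**Proposition 2.2.** *For every ring $R$, with $S=R[x]$,*
$$E(R)\subseteq\varphi(S)\subseteq\delta(S)\subseteq E(R)+N(S).$$

*Proof.* For $v=t+rh$ and $u=1+sh-v$ we have the identity
$$u^2+(h+2)uv+v^2-1=h\,[\,s(2+sh)+(1+sh)v-v^2\,].\tag{1}$$

Given $n\in\mathbb Z$, choose $r,s\in\mathbb Z[H]$ with $v_n(H+2)=n+rH$ and $(u_n+v_n)(H+2)=1+sH$. Cancelling $H$ in (1) proves $\pi(n,H)$ in $\mathbb Z[H]$. So $\varphi(n)$ holds in every ring, and $(*)$ gives the first inclusion. The second is trivial.

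Suppose $\delta(t)$ holds. Put $h=x+x^2t$ and form $u,v$ from the witnesses. For every prime $\mathfrak p$ of $R$, the polynomial $h_{\mathfrak p}$ is nonconstant and has larger degree than $t_{\mathfrak p}$. By (1) and Lemma 2.1, there is an integer $n=n(\mathfrak p)$ with
$$u_{\mathfrak p}=u_n(h_{\mathfrak p}+2),\qquad v_{\mathfrak p}=v_n(h_{\mathfrak p}+2).\tag{2}$$
The sign is $+$ because $u+v\equiv1\pmod h$. Hence $h_{\mathfrak p}$ divides $t_{\mathfrak p}-n$, which forces $t_{\mathfrak p}=n$.

The integer $n(\mathfrak p)$ is unique, since $z$ has infinite order. It is bounded in terms of $\deg v$. For fixed $n$, condition (2) is closed in $\mathfrak p$. So the level sets of $n(\mathfrak p)$ partition $\operatorname{Spec}R$ into finitely many clopen sets. Let $e_n$ be the corresponding idempotents. All coefficients of $t-\sum ne_n$ lie in every prime of $R$, so they are nilpotent. ∎

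**Proof of Theorem D.** The first assertion follows from Proposition 2.2. For the second, it suffices to exclude the prefixes $\exists^*\forall^*$ and $\forall\exists$. Suppose $\theta$ defines $\mathbb Z$ in $D[x]$ for all domains $D$ of characteristic zero.

Suppose $\theta$ has prefix $\exists^*\forall^*$. Take an elementary extension $D$ of $\mathbb Z[y]$ with an element $t\in\theta(D)\setminus\mathbb Z$. An infinite domain $D$ is existentially closed in $D[x]$: evaluate $x$ at a point avoiding finitely many roots. Thus $\theta(t)$ holds in $D[x]$, a contradiction.

Suppose $\theta$ is $\forall h\exists w\,\psi$, where $\psi$ is a Boolean combination of equations $F_j(t,h,w)=0$. Work in $\mathbb C[x]$, with $t\in\mathbb C$ and $\deg h\le m$. The roots of the nonzero polynomials $F_j(t,h,\cdot)$ have degree bounded in terms of $m$. A witness $w$ that is not such a root can be replaced by a constant. Hence
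$$C_m=\{t\in\mathbb C:\ \exists w\,\psi(t,h,w)\text{ for all $h$ of degree}\le m\}$$
is definable in the field $\mathbb C$. It contains $\mathbb Z$, so it is cofinite. Then $\theta$ holds on the uncountable set $\bigcap_mC_m$, a contradiction. ∎

## 3. Idempotents and existential definitions

The first lemma is a uniform version of the Feferman–Vaught argument in [AKNS] and [BCN1].

**Lemma 3.1.** *If $\mathbb Z_R$ is definable with parameters in $S=R[x]$, then (I) holds.*

*Proof.* By the Feferman–Vaught theorem [Ho, §9.6], there is a number $K$, depending only on the formula, with the following property. In any product of two rings, and for any parameters, the formula defines a union of at most $K$ rectangles $A_1\times A_2$.

Apply this to $S=eS\times(1-e)S$, where $e\neq0,1$ is idempotent. Two integers $0\le i<j\le K$ lie in the same rectangle. So $je+i(1-e)\in\mathbb Z_R$, whence $(j-i)e\in\mathbb Z_R$. Take $d=K!$. ∎

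**Proof of Theorem C.** Put $S=R[x]$. If $dE(R)\subseteq\mathbb Z_R$ and $dN(R)=0$, then Proposition 2.2 gives
$$\mathbb Z_R=\bigcup_{0\le i<d}\bigl(i+d\,\delta(S)\bigr).$$
This is a positive existential definition with parameter $x$.

Conversely, let an existential formula $\theta(t,\bar p)$ define $\mathbb Z_R$. Lemma 3.1 gives (I). Suppose that no positive integer kills $N(R)$. In particular, $R$ has characteristic zero.

First, no $d\ge1$ kills all square-zero elements of $R$. If one did, $R[1/d]$ would be reduced, so each nilpotent $\eta$ would be killed by some $d^j$. Then $d^{\lceil j/2\rceil}\eta$ has square zero, so $d^{\lceil j/2\rceil+1}\eta=0$. Iterating gives $d^3\eta=0$, contrary to our assumption.

Thus an $\aleph_1$-saturated extension $S^*\succ S$ contains a non-torsion element $\varepsilon$ with $\varepsilon^2=0$. We use the following observation twice.

> If $A_0\subseteq A\subseteq S^*$ are subrings, $A$ is Noetherian, and $\mathfrak q_0=\operatorname{Ann}_{A_0}(\varepsilon)$ is prime, then some element of $A\varepsilon$ has as its annihilator in $A$ a prime lying over $\mathfrak q_0$.

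Indeed, some prime minimal over $\operatorname{Ann}_A(\varepsilon)$ avoids $A_0\setminus\mathfrak q_0$, and it is an associated prime of $A\varepsilon$.

Apply this to $\mathbb Z\subseteq A_1=\mathbb Z[\bar p]$. After replacing $\varepsilon$ by a multiple, $\bar A_1=A_1/\operatorname{Ann}_{A_1}(\varepsilon)$ is a domain of characteristic zero. If $f\in A_1[T]$ has nonzero image in $\bar A_1[T]$, then $f(n)\varepsilon\ne0$ for all but finitely many $n\in\mathbb Z$. By saturation, some $t\in\theta(S^*,\bar p)$ satisfies $f(t)\varepsilon\ne0$ for all such $f$. Then $A_1[t]/\operatorname{Ann}(\varepsilon)\cong\bar A_1[T]$.

Choose witnesses $\bar w$ for $\theta(t,\bar p)$, and apply the observation to $A_1[t]\subseteq A=A_1[t,\bar w]$. After replacing $\varepsilon$ again, $\bar A=A/\operatorname{Ann}_A(\varepsilon)$ is a finitely generated domain of characteristic zero in which $\bar t$ is transcendental over $\bar A_1$. Some derivation of $\operatorname{Frac}\bar A$ kills $\bar A_1$ but not $\bar t$. Clearing denominators gives such a derivation $\partial:\bar A\to\bar A$.

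For $j\in\mathbb Z$, the map $\sigma_j(f)=f+j\varepsilon\,\partial\bar f$ is a ring homomorphism $A\to S^*$ fixing $\bar p$. It preserves all equations. Since $A\varepsilon\cong\bar A$ is torsion-free, a given inequation is destroyed for at most one $j$. Hence $\theta(\sigma_j(t),\bar p)$ holds for some $j\ne0$.

By elementarity, $\theta(S^*,\bar p)$ is a subring with no nonzero square-zero element. But it contains $\sigma_j(t)-t$, which is such an element. This is a contradiction. ∎

## 4. A rigid family of elliptic curves

Pell equations determine an integer only up to nilpotents. To remove this ambiguity, we read the integer off the cuspidal fibre of a family of cubics over the punctured plane. An infinitesimal deformation of a section is measured by a regular function, and that function extends across the puncture. This forces a divisibility. The use of rank one elliptic curves over function fields to encode integers goes back to [De].

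### 4.1 The family

Over $\mathbb Z[a,b]$, consider the Weierstrass cubic $F=0$, where
$$F=Y^2Z+aYZ^2-X^3-abXZ^2 .$$
In the affine coordinates $\xi=X/Z$, $\omega=Y/Z$, it is $\omega^2+a\omega=\xi^3+ab\,\xi$.

The smooth locus $G$ of a Weierstrass cubic is a commutative group scheme with identity $O=(0:1:0)$, compatibly with base change [DR, II.2.7]. Over $a=0$ our cubic is $Y^2Z=X^3$. Its smooth locus is the chart $Y\ne0$, and
$$X/Y:\ G|_{a=0}\longrightarrow\mathbb G_a\quad\text{is an isomorphism of group schemes.}\tag{3}$$
Additivity can be checked on the generic fibre, where it is [Si, III.2.5].

Let $U=\operatorname{Spec}\mathbb Z[a,b]\setminus V(a,b)$, and let $P=(b^2:b^3:1)$, which lies on the cubic. At $P$ we have $F_Y=2b^3+a$ and $F_X+bF_Y=-b^4$. These have no common zero on $U$, so $P\in G(U)$.

**Lemma 4.1.** *For each $n\in\mathbb Z$ there are $X_n,Y_n,Z_n\in\mathbb Z[a,b]$ and $j\ge1$ such that $nP=(X_n:Y_n:Z_n)$ on $U$, and*
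$$F(X_n,Y_n,Z_n)=0,\qquad a^j,b^j\in(X_n,Y_n,Z_n),$$
$$a\mid bX_n-nY_n,\qquad a\mid b^3Z_n-n^3Y_n .$$

*Proof.* The ring $\mathbb Z[a,b]$ is a regular UFD and $V(a,b)$ has codimension two. So $\operatorname{Pic}U=0$ and $\Gamma(U,\mathcal O)=\mathbb Z[a,b]$. The morphism $nP:U\to\mathbb P^2$ is therefore given by three polynomials with no common zero on $U$. This proves the first line.

On $a=0$, with $b$ inverted, $P$ has $X/Y=1/b$. By (3), $nP$ has $X/Y=n/b$, and hence $Z/Y=n^3/b^3$. This gives the second line. ∎

**Lemma 4.2.** *Let $k$ be any field, and specialize $b$ to $\beta\in k^\times$. Then $F=0$ is an elliptic curve over $k(a)$. Every $k(a)$-point $Q$ with nonsingular reduction at $a=0$ equals $mP$ for a unique $m\in\mathbb Z$. If $Q\ne O$, then $\frac23m^2\le2+\deg\xi(Q)$.*

*Proof.* We may assume that $k$ is algebraically closed. The discriminant is $-a^3(64\beta^3+27a)$, which is nonzero in every characteristic. With $s=1/a$, the model at infinity is
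$$\omega'^2+s^2\omega'=\xi'^3+\beta s^3\xi',\qquad \xi'=s^2\xi,\quad\omega'=s^3\omega .$$
This is a rational elliptic surface. Tate's algorithm [Ta] gives the following fibres in every characteristic.

- At $a=0$ the type is III. In the standard notation, $b_2=a_6=0$ and $b_8=-\beta^2a^2$.
- At $s=0$ the type is IV\*. The auxiliary cubic is $T^3$, and the next quadratic is $T^2+T$.
- All other fibres are irreducible.

We use two facts about rational elliptic surfaces, valid in all characteristics [Sd, §§8, 10]. First, the Mordell–Weil group is finitely generated of rank $8-\sum_v(m_v-1)$, where $m_v$ is the number of components of the fibre at $v$. Here the rank is $8-1-6=1$. Second, the height is a quadratic form, given for $Q\ne O$ by
$$\langle Q,Q\rangle=2+2(Q\cdot O)-\sum_vc_v(Q).$$
The term $c_v(Q)$ is $0$ for nonsingular reduction. Otherwise it is $1/2$ for type III and $4/3$ for type IV\*.

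Let $\Lambda$ be the subgroup of points with nonsingular reduction at $a=0$. Its nonzero elements have height at least $2-4/3=2/3$. So $\Lambda$ is torsion-free, hence cyclic. The point $P\in\Lambda$ does not meet $O$ and has singular reduction at infinity. Its height is therefore $2/3$, and it generates $\Lambda$.

Finally, $2(Q\cdot O)$ counts the finite poles of $\xi(Q)$ and the pole of $\xi'(Q)$ at infinity, with multiplicity. So it is at most the degree of the rational function $\xi(Q)$. ∎

### 4.2 The formula

Define
$$\operatorname{Pow}(f,g):\quad\forall h\,\exists u,v\ \bigl[\,u^2+huv+v^2=1\ \wedge\ (f^2-hf+1)\mid(g-u-vf)\,\bigr].$$
In every ring, $\operatorname{Pow}(f,f^j)$ holds for $j\geq 0$. To see this, take $u=u_j(h)$ and $v=v_j(h)$, and map $z$ to $f$ modulo $f^2-hf+1$.

Let $\Psi(t,a,b)$ say that there exist $X,Y,Z,g,g'$ such that
$$F(X,Y,Z)=0,\qquad g,g'\in(X,Y,Z),\qquad\operatorname{Pow}(a,g),\qquad\operatorname{Pow}(b,g'),$$
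$$a\mid bX-tY,\qquad a\mid b^3Z-t^3Y.\tag{4}$$
Finally, put
$$\Phi(t):\qquad\varphi(t)\ \wedge\ \forall a\,\forall b\ \Psi(t,a,b).$$

By Lemma 4.1 and Section 2, $\Phi$ holds for every integer in every ring. By $(*)$,
$$E(R)\subseteq\Phi(R[x])\quad\text{for every ring }R.\tag{5}$$

### 4.3 Rigidity

**Proposition 4.3.** *Let $R$ be any ring, let $b,c\in R$ with $b$ regular, and suppose $\Psi(t,x-c,b)$ holds in $S=R[x]$. Then there is a locally constant function $m:\operatorname{Spec}R[1/b]\to\mathbb Z$ such that:*

*(i) $t(c)=m(\mathfrak p)$ in $k(\mathfrak p)$ for every prime $\mathfrak p\not\ni b$;*

*(ii) if $e\in R$ is idempotent and $m$ has constant value $n$ on $\operatorname{Spec}eR[1/b]$, then $e\,(t(c)-n)\in bR$.*

*Proof.* Put $a=x-c$, so that $S=R[a]$. Let $V=\operatorname{Spec}S\setminus V(a,b)$, which maps to $U$. Fix witnesses $X,Y,Z,g,g'$.

*Step 1: $X,Y,Z$ have no common zero on $V$.* Fix a prime $\mathfrak p$ of $R$ and an integer $M>\max(2,\deg g,\deg g')$.

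In $\operatorname{Pow}(a,g)$ take $h=a+a^{M-1}$, so that $a^2-ha+1=1-a^M$. By Lemma 2.1, $g_{\mathfrak p}\equiv\pm a^j\pmod{1-a^M}$ for some $j\in\mathbb Z$. We may take $0\le j<M$. Comparing degrees gives $g_{\mathfrak p}=\pm a^j$.

If $b\notin\mathfrak p$, take $h=a^M$ in $\operatorname{Pow}(b,g')$. Then $g'_{\mathfrak p}$ is congruent to some $\pm b_{\mathfrak p}^{\,j}$ modulo a polynomial of degree $M$. So $g'_{\mathfrak p}$ is a nonzero constant.

Thus $g$ does not vanish where $a\neq0$, and $g'$ does not vanish where $b\ne0$. Both lie in $(X,Y,Z)$. Hence $Q=(X:Y:Z)$ is a section of the cubic over $V$.

*Step 2: the function $m$.* The closed subscheme $a=0$ of $V$ is $\operatorname{Spec}R[1/b]$. There $X,Y,Z$ generate the unit ideal, and by (4) both $X$ and $Z$ are multiples of $Y$. Therefore
$$Y\text{ is invertible and }X/Y=t(c)/b\quad\text{on }V\cap\{a=0\}.\tag{6}$$

So for $\mathfrak p\not\ni b$, the point $Q_{\mathfrak p}$ has nonsingular reduction at $a=0$. By Lemma 4.2, $Q_{\mathfrak p}=m(\mathfrak p)P$ for a unique integer $m(\mathfrak p)$. Reducing at $a=0$ and using (3) and (6) gives (i).

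Lemma 4.2 also bounds $|m(\mathfrak p)|$ in terms of $\deg X$ and $\deg Z$. The condition $m(\mathfrak p)=n$ says that all coefficients of the $2\times2$ minors of
$$\begin{pmatrix}X&Y&Z\\X_n&Y_n&Z_n\end{pmatrix}\tag{7}$$
lie in $\mathfrak p$. This is a closed condition. So $m$ has finitely many level sets, all closed, and is locally constant.

*Step 3: proof of (ii).* Replacing $R$ by $eR$, we may assume that $m$ is constant with value $n$. The coefficients of the minors of (7) are then nilpotent in $R[1/b]$. They are nilpotent in $R$ because $b$ is regular. Hence $Q$ and $nP$ agree on the reduced scheme $V_{\rm red}$. As the smooth locus is open, $Q\in G(V)$.

The section $Q-nP$ agrees with $O$ on $V_{\rm red}$, so it lies entirely in the open chart $Y\ne0$. Its coordinate $\zeta=X/Y$ is thus a regular function on $V$. Since $b$ is regular,
$$\Gamma(V,\mathcal O)=R[a,a^{-1}]\cap R[1/b][a]=R[a].$$
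So $\zeta\in R[x]$, and $\zeta(c)\in R$.

Now restrict to $a=0$. By (3) and (6),
$$\zeta(c)=\frac{t(c)}b-\frac nb\quad\text{in }R[1/b].$$
Hence $t(c)-n=b\,\zeta(c)\in bR$. ∎

## 5. Proofs of Theorem A and Corollary E

**Proof of Theorem A.** By (5), we must show that $\Phi(t)$ implies $t\in E(R)$.

(a) This follows from Proposition 2.2.

(b) Choose a positive integer $i>\deg_yt$ and put $c=y^i$. Then choose a positive integer $j>\deg t(c)$ and put $b=y^j$. Let $m$ be given by Proposition 4.3.

The idempotents of $R[1/b]=R_0[y,y^{-1}]$ lie in $R_0$. So the level sets of $m$ are given by idempotents $e_n\in R_0$. Put $\nu=\sum ne_n\in E(R_0)$. By (ii), $y^j$ divides $t(c)-\nu$, so $t(c)=\nu$. The substitution $x\mapsto y^i$ is injective on polynomials of $y$-degree less than $i$. Hence $t=\nu$.

(c) By Proposition 2.2, $t=\sum n_ie_i+\eta$, where $\eta$ is nilpotent and the $e_i$ are orthogonal idempotents with sum $1$. Fix $c\in\mathbb Z$ and a regular $b\in R$, and let $m$ be given by Proposition 4.3.

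Minimal primes of a torsion-free ring have residue characteristic zero. So (i) gives $m=n_i$ at the minimal primes of $e_iR[1/b]$. By local constancy, $m=n_i$ on all of $\operatorname{Spec}e_iR[1/b]$. By (ii), $\eta(c)\in bR$.

This holds for every regular $b$, so $\eta(c)=0$ by hypothesis. A polynomial over a torsion-free ring that vanishes on $\mathbb Z$ is zero, by the Vandermonde determinant. Thus $\eta=0$.

For the last assertions, write $R[\mathcal X]=R_0[y][x]$, where $E(R_0)=E(R)$. By (b), $\Phi$ defines $E(R)$. If (I) holds, then $\mathbb Z_R=\bigcup_{0\le i<d}(i+dE(R))$ is definable. The converse is Lemma 3.1. ∎

**Proof of Corollary E.** The ring $\mathbb Z[\varepsilon]$ satisfies (c), so $\mathbb Z$ is definable in $S=\mathbb Z[\varepsilon][x]$. Conversely, interpret $S$ in $\mathbb Z$ by a computable bijection
$$\mathbb Z\to S,\qquad q\mapsto f_q=g_q+\varepsilon h_q,\qquad g_q,h_q\in\mathbb Z[x].$$

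The map sending an integer to its code is computable, hence definable in $\mathbb Z$. So are the maps $(q,n)\mapsto g_q(n)$ and $(q,n)\mapsto h_q(n)$. Moreover,
$$f=f_q\iff\forall n\in\mathbb Z\quad (x-n)\mid f-g_q(n)-\varepsilon h_q(n).$$
So $q\mapsto f_q$ is definable in $S$ with parameters $x,\varepsilon$. Both composite isomorphisms are therefore definable. ∎

**Remark 5.1.** For $R=\mathbb Z[\varepsilon]$, Step 3 can be checked by linear algebra. Let $b\ne0$ and $c$ be integers, and put $a=x-c$. Let $\mathbf q=(X_n,Y_n,Z_n)\in\mathbb Z[x]^3$. Suppose that $\mathbf q+\varepsilon\mathbf q'$, with $\mathbf q'=(X',Y',Z')$, satisfies $F=0$ and (4) for $t=n+\varepsilon t'$.

Both $\mathbf q$ and $\mathbf q'$ are orthogonal to $\nabla F(\mathbf q)$. So $\mathbf q\times\mathbf q'=\gamma\,\nabla F(\mathbf q)$ for some $\gamma\in\mathbb Q(x)$. The entries of $\nabla F(\mathbf q)$ have no common zero outside $V(a,b)$, hence no common factor. Thus $\gamma\in\mathbb Z[x]$.

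Modulo $a$, the third coordinate gives $X_nY'-Y_nX'\equiv\gamma Y_n^2$. The first congruence in (4) gives $b(Y_nX'-X_nY')\equiv t'Y_n^2$. Since $Y_n$ is nonzero modulo $a$, we get $t'(c)=-b\gamma(c)\in b\mathbb Z$.

## 6. Noetherian coefficients: proof of Theorem B

Following [AKNS], we prove undefinability using a derivation of a nonstandard model. We construct such derivations for principal ideal domains.

We use Zariski's local uniformization theorem [Za] in the following form. If a valuation ring contains a field $K$ of characteristic zero, then each of its finite subsets lies in a smooth $K$-subalgebra.

**Proposition 6.1.** *Let $\mathcal M$ be an $\aleph_1$-saturated structure in a countable language. Suppose it has a sort $D$ that is a ring elementarily equivalent to a PID of characteristic zero. Let $\mathbf p$ be a finite tuple from $D$, and let $\tau\in D$ be transcendental over $\mathbb Q(\mathbf p)$. Then there are a countable $\mathcal M_0\prec\mathcal M$, containing $\mathbf p$, $\tau$ and any prescribed finite set, and a derivation $\partial$ of $D(\mathcal M_0)$ into itself with $\partial\mathbf p=0$ and $\partial\tau\ne0$.*

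*Proof.* For $\mathbf c\in D^r$, let $L(\mathbf c)$ be the $D$-module of all $\mathbf e\in D^r$ such that:

- $e_i=e_j$ whenever $c_i=c_j$;
- $e_i+e_j=e_l$ whenever $c_i+c_j=c_l$;
- $c_ie_j+c_je_i=e_l$ whenever $c_ic_j=c_l$.

Let $L(\mathbf c\mid\mathbf b)$ be the projection of $L(\mathbf c,\mathbf b)$ to the first $r$ coordinates. Put
$$L_s(\mathbf c)=\bigcap_{\mathbf b\in D^s}L(\mathbf c\mid\mathbf b).$$
These modules are definable over $\mathbf c$ in the ring $D$, and they decrease with $s$. Call $\mathbf e$ *good for* $\mathbf c$ if it lies in every $L_s(\mathbf c)$.

*Claim 1. If $a$ is transcendental over $\mathbb Q(\mathbf c)$, then for every $s$ there is $d\ne0$ in $D$ with $(\mathbf 0,d)\in L_s(\mathbf c,a)$.*

Let $\Sigma=\mathbb Z[\mathbf c,a]\setminus\{0\}$. Being a Bézout domain is a first-order property, so $B=\Sigma^{-1}D$ is a Bézout domain. It contains $K=\mathbb Q(\mathbf c,a)$. Let $\partial_0$ be the derivation of $K$ with $\partial_0\mathbf c=0$ and $\partial_0a=1$.

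Fix $\mathbf b\in D^s$. Substitute $(\mathbf 0,1,\mathbf e')$ into the equations defining $L(\mathbf c,a,\mathbf b)$. This gives a finite linear system for $\mathbf e'$.

Each localization $B_{\mathfrak m}$ at a maximal ideal is a valuation ring containing $K$. So $\mathbf b$ lies in a smooth $K$-subalgebra of $B_{\mathfrak m}$. By smoothness, $\partial_0$ extends to a derivation of that subalgebra. The system is thus solvable in every $B_{\mathfrak m}$, hence in $B$. Clearing denominators gives $d\in\Sigma$ with $(\mathbf 0,d)\in L(\mathbf c,a\mid\mathbf b)$.

As $\Sigma$ is countable, saturation shows that finitely many $d$ suffice for all $\mathbf b$. Their product proves the claim.

*Claim 2. If $\mathbf e$ is good for $\mathbf c$ and $a\in D$, then $(\mathbf e,e')$ is good for $(\mathbf c,a)$ for some $e'\in D$.*

By saturation, it suffices to find, for each large $s$, an $e'$ with $(\mathbf e,e')\in L_s(\mathbf c,a)$. For $\mathbf b\in D^s$ put
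$$C_{\mathbf b}=\{e':(\mathbf e,e')\in L(\mathbf c,a\mid\mathbf b)\},\qquad I_{\mathbf b}=\{d:(\mathbf 0,d)\in L(\mathbf c,a\mid\mathbf b)\}.$$
Any finitely many $C_{\mathbf b}$ have a common point, because $\mathbf e\in L(\mathbf c\mid a,\mathbf b_1,\dots,\mathbf b_j)$. Each $C_{\mathbf b}$ is a coset of the ideal $I_{\mathbf b}$. We need a point common to all of them.

Suppose $a$ is algebraic over $\mathbb Q(\mathbf c)$. Choose $f\in\mathbb Z[\mathbf c][T]$ with $f(a)=0$ and $f'(a)\ne0$. For large $s$, some $\mathbf b$ lists $0$, $\pm1$ and the intermediate results in a computation of $f(a)$. The sum and product rules then give $f'(a)I_{\mathbf b}=0$. So $C_{\mathbf b}$ is a single point, which lies in all the other cosets.

Suppose $a$ is transcendental. By Claim 1, all the $I_{\mathbf b}$ contain a fixed $d\ne0$. In a PID, any family of pairwise intersecting cosets of ideals containing a fixed $d\ne0$ has a common point. Indeed, there are finitely many such ideals, at most one coset of each occurs, and the Chinese remainder theorem applies. For our uniformly definable family this statement is first-order, so it holds in $D$. This proves Claim 2.

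By Claim 1 and saturation, $(\mathbf 0,d)$ is good for $(\mathbf p,\tau)$ for some $d\ne0$. Use Claim 2 to extend this pair, one element at a time, to sequences $(c_i)$ and $(e_i)$. By the usual Löwenheim–Skolem bookkeeping, we can arrange that every $e_i$ occurs among the $c_j$, and that the $c_j$ enumerate $D(\mathcal M_0)$ for a suitable countable $\mathcal M_0\prec\mathcal M$. Set $\partial c_i=e_i$. ∎

**Proposition 6.2.** *Let $R$ be any ring containing a nilpotent $\varepsilon$ such that $k=R/\operatorname{Ann}(\varepsilon)$ is a field of characteristic zero. Then $\mathbb Z$ is not definable in $S=R[x]$, even with parameters.*

*Proof.* Being nilpotent, $\varepsilon$ lies in the maximal ideal $\operatorname{Ann}(\varepsilon)$, so $\varepsilon^2=0$. Add to $S$ the sort $D=S/\operatorname{Ann}_S(\varepsilon)=k[x]$, with the quotient map $f\mapsto\bar f$.

Suppose $\theta(t,\mathbf p)$ defines $\mathbb Z$. Since $\mathbb Z$ embeds in $D$, an $\aleph_1$-saturated elementary extension contains a solution $t$ of $\theta$ with $\bar t$ transcendental over $\mathbb Q(\bar{\mathbf p})$. Proposition 6.1 gives an elementary substructure $S_0$ containing $\mathbf p,\varepsilon,t$, and a derivation $\partial$ of $S_0/\operatorname{Ann}(\varepsilon)$ with $\partial\bar{\mathbf p}=0$ and $\partial\bar t\ne0$.

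The map $\sigma(f)=f+\varepsilon\,\partial\bar f$ is an automorphism of $S_0$, with inverse $f\mapsto f-\varepsilon\,\partial\bar f$. It fixes $\mathbf p$. So the subring $\theta(S_0,\mathbf p)$ contains the nonzero square-zero element $\sigma(t)-t$. This contradicts elementarity. ∎

**Proof of Theorem B.** Necessity follows from Lemma 3.1 and Proposition 6.2. For sufficiency we may assume characteristic zero, since otherwise $\mathbb Z_R$ is finite.

Let $T$ be the torsion ideal of $R$. Choose $d\ge1$ with $dT=0$ and $dE(R)\subseteq\mathbb Z$. Put $R'=R/T$, which is torsion-free.

We claim that $R'$ satisfies hypothesis (c) of Theorem A. Suppose instead that a nonzero nilpotent $\eta\in R'$ is divisible by all regular elements. Take a maximal ideal $\mathfrak m\supseteq\operatorname{Ann}(\eta)$.

If some $b\in\mathfrak m$ were regular, we would have $\eta\in\bigcap_jb^jR'$. Krull's intersection theorem would give $(1-br)\eta=0$ for some $r$, so $1-br\in\mathfrak m$, which is absurd. Thus $\mathfrak m$ consists of zero divisors, and $\mathfrak m=\operatorname{Ann}(\varepsilon')$ for some $\varepsilon'\in R'$.

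If $\varepsilon'\notin\mathfrak m$, then $R'_{\mathfrak m}$ would be a field in which $\eta$ is a nonzero nilpotent. Hence $\varepsilon'\in\mathfrak m$, and $\varepsilon'^2=0$. The field $R'/\mathfrak m\cong R'\varepsilon'$ is torsion-free, so it has characteristic zero.

Let $\varepsilon\in R$ be $d$ times a lift of $\varepsilon'$. Since $T=\operatorname{Ann}_R(d)$, we have $\varepsilon^2=0$ and $R/\operatorname{Ann}(\varepsilon)\cong R'/\mathfrak m$. This contradicts the hypothesis and proves the claim.

Put $S=R[x]$. Since $R'[x]=S/\operatorname{Ann}_S(d)$, the set
$$H=\{t\in\varphi(S):\ \Phi(\bar t)\text{ holds in }R'[x]\}$$
is definable without parameters. It contains $\mathbb Z$.

Let $t\in H$. By Proposition 2.2, $t=\nu+\eta$ with $\nu\in E(R)$ and $\eta$ nilpotent. By Theorem A(c), $\bar\eta=\bar t-\bar\nu$ lies in $E(R')$. That ring is reduced, because $R'$ is torsion-free. So $\bar\eta=0$, and $dt=d\nu\in\mathbb Z$. Therefore
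$$\mathbb Z=\bigcup_{0\le i<d}(i+dH),$$
which is definable without parameters. ∎
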